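\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{maincor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ca}{\mathcal{C}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Birkhoff sums over a fixed rotation]{The Limiting Distribution of Birkhoff Sums of non-Integrable Functions over a Fixed Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinai and Ulcigrai proved that Birkhoff averages of a function with a singularity of type $1/x$ have a limiting distribution when both the rotation number and the initial point are random. We show that the limit is a Cauchy law, and that it is attained for every fixed irrational rotation number, as well as for every fixed initial point. For functions with finitely many simple poles and arbitrary real residues, we determine exactly which irrational rotations give a limiting distribution. Poles of higher order, with their natural normalization, never give a non-degenerate one. This answers a question of Dolgopyat and Fayad for real meromorphic functions on the circle.
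\end{abstract}
\maketitle

This paper identifies the limit in the theorem of Sinai and Ulcigrai \cite{SU} and determines when the average over the rotation number can be removed. For the trigonometric sums of \cite[Theorem 1]{SU}, neither that average nor a passage to the limit is needed.

\begin{thm}\label{trig}
For every $\alpha\in\R$, every $N\ge1$ and every Borel set $\Omega\subset\mathbb C$,
\[
\Leb\Big\{x\in[0,1):\frac1N\sum_{n=0}^{N-1}\frac1{1-e^{2\pi i(n\alpha+x)}}\in\Omega\Big\}
=\frac1\pi\int_{\{t\in\R:\,(1+it)/2\in\Omega\}}\frac{dt}{1+t^2}.
\]
\end{thm}

We turn to general functions. Let $\T=\R/\Z$, let $\|x\|$ be the distance from $x$ to $\Z$, and put $\kappa(x)=\pi\cot\pi x$. We consider
\[
f=h+g,\qquad h(x)=\sum_{j=1}^r c_j\,\kappa(x-\beta_j),\qquad g\in L^1(\T),
\]
where the poles $\beta_j\in\T$ are distinct, the residues $c_j$ are real and non-zero, and $g$ is real. The functions treated in \cite[Theorem 2]{SU} have $r=1$ and $g$ of bounded variation. Write
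\[
S_Nf(x)=\sum_{n=0}^{N-1}f(x+n\alpha),\qquad A_Nf=\frac1N S_Nf .
\]
Let $\Ca(a,\sigma)$ be the Cauchy law with density $\sigma/(\pi((y-a)^2+\sigma^2))$, with $\Ca(a,0)=\delta_a$. Set
\[
c=\sum_j c_j,\qquad P_f=\Ca\Big(\int_\T g,\ \pi|c|\Big).
\]

\begin{thm}\label{onesign}
Suppose that all the $c_j$ have the same sign, for instance that $r=1$. Then $A_Nf$ converges in distribution to $P_f$ in each of the following cases:
\begin{itemize}
\item[(i)] $\alpha$ is any fixed irrational and $x$ has an absolutely continuous law;
\item[(ii)] $x$ is any fixed point where $f$ is finite and $\alpha$ has an absolutely continuous law;
\item[(iii)] $(\alpha,x)$ has an absolutely continuous law.
\end{itemize}
If $g$ has bounded variation and $x$ is uniform, then for all $\alpha$ and $N$ the distribution functions of $A_Nf$ and $P_f$ differ by at most $\mathrm{Var}(g)\Delta_N(\alpha)/(\pi^2|c|)$. Here $\Delta_N(\alpha)$ is the discrepancy of $\{n\alpha\}_{0\le n<N}$ with respect to arcs.
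\end{thm}

When the residues have both signs, the answer depends on the arithmetic of $\alpha$. Let $p_n/q_n$ be the convergents of $\alpha$ and consider the signed measures
\[
\mu_n=\sum_{j=1}^r c_j\,\delta_{(q_n\beta_j,\;q_{n+1}\beta_j)}\quad\text{on }\T^2 .
\]
Call a signed measure $\mu$ \emph{definite} if $\mu\ge0$ or $\mu\le0$. Our main result is the following.

\begin{thm}\label{main}
Let $\alpha$ be any irrational number and let $x$ be uniformly distributed. The following are equivalent:
\begin{itemize}
\item[(a)] $A_Nf$ has a limiting distribution;
\item[(b)] $A_Nf$ converges in distribution to $P_f$;
\item[(c)] every weak limit point of the sequence $\mu_n$ is definite.
\end{itemize}
\end{thm}

Thus a limit exists exactly when, at all small scales, the poles of one sign are absorbed by poles of the other sign. The limit is then always $P_f$.

\begin{maincor}\label{cor}
Let $x$ be uniformly distributed.
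\begin{itemize}
\item[(i)] If the $c_j$ have both signs, then for almost every $\alpha$ the averages $A_Nf$ have no limiting distribution.
\item[(ii)] If $r=2$, $c_1c_2<0$ and $\alpha$ is irrational, a limiting distribution exists if and only if $\|q_n(\beta_1-\beta_2)\|\to0$. In particular, for $f(x)=1/\sin2\pi x$ it exists for no irrational $\alpha$.
\end{itemize}
\end{maincor}

For poles of higher order no such cancellation leaves a non-trivial limit.

\begin{thm}\label{higher}
Let $f$ be $1$-periodic, real on $\R$ and meromorphic near $\R$. Suppose that the highest order of its real poles is $m\ge2$. If $\alpha$ is irrational, $x$ is uniform and $S_Nf/N^m$ has a limiting distribution, then that distribution is $\delta_0$.
\end{thm}

Sums of cosecants over rotations go back to Hardy and Littlewood \cite{HL}. After \cite{SU}, Dolgopyat and Fayad \cite[Theorem 5]{DF} obtained a limiting distribution of $S_Nf/N^m$ for meromorphic $f$, fixed $x$ and random $\alpha$. They asked what happens when $\alpha$ is fixed \cite[Question 3]{DF}. Knill \cite{Kn} studied the single orbit of the pole for the golden mean. Borda, Fr\"uhwirth and Hauke \cite{BFH} found a Cauchy limit for the different sums $(\log N)^{-1}\sum_{n\le N}\cot(\pi n\alpha)/n$ with $\alpha$ random. They point out that \cite{SU} gives neither the limit nor a rate, and the limit is still described as unspecified in \cite{LL}.

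The fact that a positive combination of cotangents is Cauchy distributed (Lemma \ref{boole}) is classical. It descends from Boole's identity \cite{Bo}; see Pitman and Williams \cite{PW}, Aizenman and Warzel \cite{AW}, whose proof we follow, and \cite[\S2]{NN}. Theorems \ref{trig} and \ref{onesign} are short consequences of it, which appear not to have been noticed. The substance of this paper is Theorem \ref{main}, where that identity no longer applies. Two further ideas are borrowed. The description of orbits by affine lattices is that of Marklof \cite{Ma} and of \cite{DF}. The principle that the tail of a Cauchy transform measures total variation is found in Poltoratski \cite{Po}.

We do not treat other normalizations or asymmetric singularities. On higher-dimensional tori \cite[Question 5]{DF} we can handle only residues of one sign (\S\ref{skew}).

\subsubsection*{Outline of the proof.}
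At a given scale, poles whose images in $\T^2$ are close can be merged (\S\ref{mergesec}). Together with the classical identity, this gives (c)$\Rightarrow$(b). In \S\ref{tailsec} we bound the tail of a limiting distribution from below, which gives (b)$\Rightarrow$(c).

The main step, (a)$\Rightarrow$(b), is in \S\ref{generalsec}. If $\alpha$ has unbounded partial quotients, two adjacent poles of opposite signs produce a singularity of the limiting density, and we show that this singularity moves with $N$. If the partial quotients are bounded, we compute the coefficient of $y^{-3}$ in the tail of $A_Nh$ for $N\sim tL$, where $L$ runs through a suitable sequence of scales. Convergence forces this coefficient to be independent of $t$. Residues of both signs make it non-differentiable in $t$. The pieces are assembled in \S\ref{finalsec}, and Theorem \ref{higher} is proved in the Appendix.

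\section{Preliminaries.}

\subsection{Continued fractions.}
Let $\alpha$ be irrational and put $\lambda_n=q_n\alpha-p_n$. We use the following standard facts \cite{Kh}, valid for $n\ge1$:
\begin{gather*}
p_{n+1}q_n-p_nq_{n+1}=\pm1,\qquad q_{n+1}|\lambda_n|+q_n|\lambda_{n+1}|=1,\\
\frac1{2q_{n+1}}<|\lambda_n|<\frac1{q_{n+1}},\qquad \|k\alpha\|\ge|\lambda_n|\quad\text{for }0<|k|<q_{n+1}.
\end{gather*}
The number $\alpha$ has \emph{bounded type} if $q_{n+1}/q_n$ is bounded, or equivalently if $\inf_{k\ne0}|k|\,\|k\alpha\|>0$.

We call $\beta\in\T$ \emph{negligible} along a sequence $N\to\infty$ if $\beta=k\alpha+\epsilon \pmod 1$ with integers $k=o(N)$ and reals $\epsilon=o(1/N)$. This property is unchanged if $N$ is replaced by a comparable sequence.

\begin{lemma}\label{negl}
If $(q_n\beta,q_{n+1}\beta)\to0$ in $\T^2$ along a subsequence, then $\beta$ is negligible along the corresponding $N=q_{n+1}$.
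\end{lemma}
\begin{proof}
Lift $\beta$ to $\R$ and write $q_n\beta=l+a$ and $q_{n+1}\beta=l'+b$, with $l,l'\in\Z$ and $a,b\to0$. Then $k=q_{n+1}a-q_nb=q_nl'-q_{n+1}l$ is an integer, and it is $o(q_{n+1})$. Modulo $1$,
\[
\pm\beta=p_{n+1}q_n\beta-p_nq_{n+1}\beta\equiv p_{n+1}a-p_nb=k\alpha-\lambda_{n+1}a+\lambda_nb.\qedhere
\]
\end{proof}

\subsection{The Cauchy identity.}
For $\operatorname{Im}z>0$, let $\Pi_z$ be the Poisson kernel on $\T$ at the point $e^{2\pi iz}$ of the unit disc.

\begin{lemma}\label{boole}
Let $H(x)=\sum_l r_l\,\kappa(k_lx-b_l)$ be a finite sum with $r_l>0$, $b_l\in\R$ and integers $k_l\ge1$. Put $\sigma=\sum r_l$. For $\xi\ge0$,
\[
\int_\T e^{-i\xi H}\,\Pi_z=e^{-i\xi H(z)},\qquad \int_\T e^{-i\xi H}=e^{-\pi\sigma\xi}.
\]
In particular $H$ has law $\Ca(0,\pi\sigma)$ under Lebesgue measure.
\end{lemma}
\begin{proof}
With $w=e^{2\pi iz}$ we have $\kappa(z)=\pi i(w+1)/(w-1)$. So $H$ is a holomorphic function of $w$ in the unit disc, with negative imaginary part and with value $-i\pi\sigma$ at $w=0$. Hence $e^{-i\xi H}$ is bounded and holomorphic, and it is the Poisson integral of its boundary values. Since $H$ is real on $\T$, conjugation gives the characteristic function for $\xi<0$.
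\end{proof}

The law $\Ca(0,\pi\sigma)$ gives mass at most $2\sigma/y$ to the complement of $(-y,y)$. Separating positive and negative weights, we obtain for arbitrary real $r_l$
\begin{equation}\label{weak}
\Leb\Big\{\Big|\sum_l r_l\,\kappa(x-b_l)\Big|>y\Big\}\le\frac4y\sum_l|r_l|.
\end{equation}

\subsection{Merging of poles.}\label{mergesec}

\begin{lemma}\label{move}
Let $E\subset\T$ have at most $M$ points, let $\sum|r_l|\le1$ and let $0<\eta<1/4$. Suppose that for each $l$ both $b_l$ and $b_l'$ lie within $\eta/M$ of the same point $e_l\in E$. Then, outside a set of measure $2\sqrt\eta$, the function $\sum r_l(\kappa(x-b_l)-\kappa(x-b_l'))$ has $L^1$ norm $O(\sqrt\eta)$.
\end{lemma}
\begin{proof}
Remove the $\sqrt\eta/M$-neighbourhood of $E$. On the rest of the circle the $l$th difference is $O(\eta M^{-1}\|x-e_l\|^{-2})$, and the integral of this is $O(\sqrt\eta)$.
\end{proof}

\begin{lemma}\label{shift}
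Let $N\to\infty$ along a sequence.
\begin{itemize}
\item[(1)] If $\beta$ is negligible, then $A_N\kappa(x-\beta)-A_N\kappa(x)\to0$ in measure.
\item[(2)] If $n=n(N)$ satisfies $N/q_n\to\infty$ and $N/q_{n+1}\to0$, then $A_N\kappa(x)-\kappa(q_nx)\to0$ in measure.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The shift by $k\alpha$ changes at most $2|k|=o(N)$ terms, so \eqref{weak} applies. The shift by $\epsilon$ is covered by Lemma \ref{move} with $M=N$.

(2) Put $q=q_n$. For $0\le k<N$ we have $|k\alpha-kp_n/q|\le N/(qq_{n+1})=o(1/q)$. By Lemma \ref{move} with $M=q$, we may replace $\alpha$ by $p_n/q$. The last incomplete period is discarded by \eqref{weak}. The complete periods are summed by
\begin{equation}\label{mult}
\frac1q\sum_{e=0}^{q-1}\kappa\Big(x+\frac eq\Big)=\kappa(qx).\qedhere
\end{equation}
\end{proof}

Suppose that the poles of $h$ are partitioned into classes, and that differences within each class are negligible. To \emph{merge} the poles is to keep one pole from each class and give it the total residue of the class, deleting it if that total is zero. This does not change $c$. By Lemma \ref{shift}(1), it changes $A_Nh$ by a quantity tending to $0$ in measure.

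Every weak limit point of $\mu_n$ has the form $\mu=\sum c_j\delta_{\omega_j}$, where $(q_n\beta_j,q_{n+1}\beta_j)\to\omega_j$ along a subsequence. Let $h_\mu$ be obtained by merging the poles with equal $\omega_j$. Its residues are the masses of the atoms of $\mu$. Let $\gamma_j$ be the first coordinate of $\omega_j$ and put $R_\mu(\theta)=\sum c_j\kappa(\theta-\gamma_j)$. Along the subsequence, Lemmas \ref{negl} and \ref{shift} give
\begin{align}
A_Nh-A_Nh_\mu&\to0&&\text{if }N/q_{n+1}\to t\in(0,\infty),\label{regA}\\
A_Nh(x)-R_\mu(q_nx)&\to0&&\text{if }N/q_n\to\infty,\ N/q_{n+1}\to0,\label{regB}
\end{align}
both in measure. For \eqref{regB} we also used that $x\mapsto q_nx$ preserves Lebesgue measure.

\section{Residues of one sign.}

\begin{proof}[Proof of Theorem \ref{trig}]
We have $(1-e^{2\pi iy})^{-1}=\frac12+\frac i{2\pi}\kappa(y)$. By Lemma \ref{boole}, $A_N\kappa/\pi$ has law $\Ca(0,1)$.
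\end{proof}

\begin{proof}[Proof of Theorem \ref{onesign}]
We may assume that all $c_j>0$. Fix $\xi\ge0$.

(i) For $\operatorname{Im}z>0$ the function $h(z+\cdot)$ is continuous on $\T$ and has mean $-i\pi c$. Hence $A_Nh(z)\to-i\pi c$, by equidistribution. Lemma \ref{boole} now gives
\[
\int e^{-i\xi A_Nh}\rho\longrightarrow e^{-\pi c\xi}\int\rho
\]
for $\rho=\Pi_z$. Poisson kernels span a dense subspace of $L^1(\T)$, so the same holds for all $\rho\in L^1(\T)$. Finally, $A_Ng\to\int g$ in $L^1$.

(ii) The term $f(x)/N$ tends to $0$. Apply Lemma \ref{boole}, in the variable $\alpha$, to $H_N(\alpha)=N^{-1}\sum_{n=1}^{N-1}h(x+n\alpha)$. For $\operatorname{Im}z>0$ we have $h(x+nz)\to-i\pi c$, so $H_N(z)\to-i\pi c$, and we argue as in (i). It remains to see that $N^{-1}\sum_{n=1}^{N-1}g(x+n\alpha)\to\int g$ in $L^1(d\alpha)$. This is clear for trigonometric polynomials. It follows for all $g$ because these averages are contractions from $L^1(\T)$ to $L^1(d\alpha)$.

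Statement (iii) follows from (i) by Fubini's theorem. For the rate, $A_Nh$ has exactly the law $\Ca(0,\pi c)$, whose density is at most $1/(\pi^2c)$. Koksma's inequality gives $|A_Ng-\int g|\le\mathrm{Var}(g)\Delta_N(\alpha)$.
\end{proof}

\section{Tails of a limiting distribution.}\label{tailsec}

From now on $\alpha$ is irrational and $x$ is uniform. We write $|\mu|$ for the total variation norm of $\mu$.

\begin{prop}\label{tail}
If $A_Nh$ converges in distribution to $\nu$, then every limit point $\mu$ of $\mu_n$ satisfies
\[
2|\mu|\le\liminf_{y\to\infty}\,y\,\nu\big(\R\setminus(-y,y)\big).
\]
\end{prop}

The proof rests on the local form of a sum with separated poles.

\begin{lemma}\label{local}
Let $F(x)=N^{-1}\sum_p c_p\kappa(x-p)$, where $0<|c_p|\le C_0$ and the poles $p\in\T$ are $\delta/N$-separated, with $0<\delta\le1$. There is $K=K(\delta,C_0)$ such that
\[
F(p+v/N)=\frac{c_p}v+\phi_p(v),
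\]
where $\phi_p$ is holomorphic and $|\phi_p'|\le K$ on the disc $|v|\le\delta/2$. Moreover, for all $y>0$,
\[
\Leb\{|F|\ge y\}\ge\frac2{y+K}\cdot\frac1N\sum_p|c_p|.
\]
\end{lemma}
\begin{proof}
We have $\phi_p'(v)=-\sum_{p'}c_{p'}(N(p-p')+v)^{-2}$, where $p'$ runs over the other poles of $F$ in $\R$. By separation this is $O(C_0\delta^{-2})$. Choose $K$ to bound it, with $K\ge4C_0/\delta$.

Put $Y=y+K$, $a=\phi_p(0)$ and $b=|c_p|$, so that $2b/Y\le\delta/2$. It suffices to show that $|c_p/v+a|\ge Y$ on a subset of $(-\delta/2,\delta/2)$ of measure at least $2b/Y$. By symmetry we may take $c_p=b$ and $a\ge0$. If the subset contains $(0,\delta/2)$, we are done. Otherwise $a<Y$, and the subset contains an interval of length $b/(Y-a)+b/(Y+a)\ge2b/Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
Write $h_\mu=\sum c_i'\kappa(x-\beta_i')$. Choose $0<t\le1/2$ so that $2t$ is less than the distance, in the maximum norm, between any two atoms of $\mu$. Let $N=\lfloor tq_{n+1}\rfloor$ along the subsequence defining $\mu$.

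We claim that for large $n$ the poles $\beta_i'-k\alpha$, $0\le k<N$, are $t/q_{n+1}$-separated. Suppose that $\beta_i'-\beta_j'\equiv k\alpha+\epsilon$ with $|k|<N$ and $|\epsilon|<t/q_{n+1}$. Then $\|q_n(\beta_i'-\beta_j')\|$ and $\|q_{n+1}(\beta_i'-\beta_j')\|$ are at most $2t$, so $i=j$. It follows that $\|k\alpha\|<|\lambda_n|$, so $k=0$. This proves the claim.

Lemma \ref{local} therefore applies to $A_Nh_\mu$ with $\delta=t^2/2$. By \eqref{regA}, $A_Nh_\mu$ converges in distribution to $\nu$. Hence $\nu(\R\setminus(-y,y))\ge2|\mu|/(y+K)$.
\end{proof}

\section{General residues.}\label{generalsec}

This section is devoted to the following statement.

\begin{prop}\label{ident}
If $A_Nh$ converges in distribution to $\nu$, then $\nu=\Ca(0,\pi|c|)$.
\end{prop}

The two types of rotation number need different arguments.

\subsection{Unbounded type.}\label{unbsec}
Choose a subsequence along which $q_{n+1}/q_n\to\infty$, the sign of $\lambda_n$ is constant, and $\mu_n\to\mu$ as in \S\ref{mergesec}. Taking $N=\lfloor\sqrt{q_nq_{n+1}}\rfloor$ in \eqref{regB}, we see that $\nu$ is the law of $R=R_\mu$. The residues of $R$ are the masses of the projection $\bar\mu$ of $\mu$ to the first coordinate. If $\bar\mu$ is definite, Lemma \ref{boole} finishes the proof. Suppose that it is not.

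Since $y\Leb\{|R|\ge y\}\to2|\bar\mu|$ as $y\to\infty$, Proposition \ref{tail} gives $|\mu|\le|\bar\mu|$. So no cancellation occurs in the projection. Consequently, for every pole $\beta_i'$ of $h_\mu$, the limit of $q_n\beta_i'$ is a pole of $R$.

There are consecutive poles $a<b$ of $R$ with positive residue at $a$ and negative residue at $b$. Then $R\to+\infty$ at both ends of $(a,b)$. Let $y_0$ be the minimum of $R$ on $(a,b)$. Choose a compact interval $J\subset(a,b)$ which contains a minimum point and at whose endpoints $R>y_0+1$. For small $t>0$ define
\[
R_t(\theta)=\frac1t\int_{-t/2}^{t/2}R(\theta+s)\,ds,\qquad\theta\in J.
\]
We claim that for every closed set $B\subset\R$,
\begin{equation}\label{dom}
\nu(B)\ge\Leb\{\theta\in J:R_t(\theta)\in B\}.
\end{equation}

Write $q=q_n$ and $\lambda=\lambda_n$, and let $\pm$ be the sign of $\lambda$. Put $M=\lfloor t/(q|\lambda|)\rfloor$ and $N=qM$. Since $q|\lambda|\to0$ and $q_{n+1}|\lambda|\to1$, we have $N/q_{n+1}\to t$. For $k=lq+e$ with $0\le e<q$ and $0\le l<M$,
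\[
k\alpha\equiv ep_n/q+l\lambda+e\lambda/q.
\]
Consider those $x$ for which $qx\pm t/2\in J\pmod 1$. For such $x$ and large $n$, the numbers $q(x-\beta_i'+l\lambda)$ stay at a fixed positive distance from $\Z$. So the points $x-\beta_i'+l\lambda+ep_n/q$ form a coset of $q^{-1}\Z$ whose distance from $\Z$ is at least a constant times $1/q$. Dropping the displacements $e\lambda/q$ thus changes the average of $\kappa$ over $e$ by $O(q|\lambda|)$. By \eqref{mult},
\[
A_Nh_\mu(x)=\frac1M\sum_{l=0}^{M-1}R(qx+lq\lambda)+o(1)=R_t(qx\pm t/2)+o(1),
\]
uniformly in these $x$. By \eqref{regA}, $A_Nh_\mu$ converges in distribution to $\nu$, and \eqref{dom} follows.

As $t\to0$, $R_t\to R$ uniformly on $J$. So for small $t$ the minimum $y_t$ of $R_t$ on $J$ is attained in the interior, and $y_t\to y_0$. Also $y_t>y_0$, because $R\ge y_0$ on $(a,b)$ and $R$ is analytic and non-constant. Being a rational function of $e^{2\pi i\theta}$, $R$ has finitely many critical values. We can therefore fix $t$ so that $y_t$ is not one of them.

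Since $\nu$ is the law of $R$, we then have $\nu([y_t,y_t+\epsilon])=O(\epsilon)$. On the other hand, the smooth function $R_t$ has an interior minimum $y_t$, so \eqref{dom} bounds this mass below by a positive multiple of $\sqrt\epsilon$. This contradiction proves Proposition \ref{ident} for unbounded type.

\subsection{Bounded type: the limiting lattice.}\label{latsec}
Let $\delta_0=\inf_{k\neq0}|k|\,\|k\alpha\|>0$. For real $L\ge1$ consider the unimodular lattice
\[
\Lambda_L=\{(k/L,\ L(k\alpha+l)):k,l\in\Z\}
\]
in the plane with coordinates $(s,u)$. Each of its non-zero vectors has either $|su|\ge\delta_0$, or $s=0$ and $|u|\ge L$. By Mahler's criterion, all the $\Lambda_L$ lie in a compact set of lattices. The maps $\Phi_\tau(s,u)=(s/\tau,\tau u)$ send $\Lambda_L$ to $\Lambda_{\tau L}$.

Mark the points $(0,L\beta_j)$ on the torus $\R^2/\Lambda_L$. Let $\mathcal X$ be the set of limit points $(\Lambda;v_1,\dots,v_r)$ of these marked lattices as $L\to\infty$. It is non-empty, compact and invariant under every $\Phi_\tau$. For an element of $\mathcal X$ put
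\[
D_{ij}=\Lambda+v_i-v_j .
\]

\begin{lemma}\label{axes}
There is an element of $\mathcal X$ for which no $D_{ij}$ contains a non-zero point of a coordinate axis.
\end{lemma}
\begin{proof}
Take an element with the least number of distinct points $v_j\in\R^2/\Lambda$. If $v_i=v_j$, then $D_{ij}=\Lambda$, and all its non-zero vectors satisfy $|su|\ge\delta_0$. Suppose that $v_i\ne v_j$ and that $D_{ij}$ meets an axis. Apply $\Phi_\tau$, with $\tau\to0$ or $\tau\to\infty$ so as to contract that axis, and pass to a limit point. In the limit $v_i=v_j$, and marked points which were equal remain equal. This contradicts minimality.
\end{proof}

Fix such an element and a sequence $L\to\infty$ which realizes it. The sets
\begin{equation}\label{DL}
\{(k/L,\ L(\beta_i-\beta_j+k\alpha+l)):k,l\in\Z\}
\end{equation}
converge locally to $D_{ij}$. If $v_i=v_j$, they contain points tending to the origin, so $\beta_i-\beta_j$ is negligible. Merge the poles accordingly, and keep the notation $h,c_j,\beta_j,v_j$ for the result. We now have the following properties.
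\begin{itemize}
\item[(P1)] For each $t\in(0,1]$, $A_Nh$ converges in distribution to $\nu$ along $N=\lfloor tL\rfloor$.
\item[(P2)] For $i\ne j$ the set $D_{ij}$ does not meet the axes, and $\Lambda$ meets them only at the origin.
\item[(P3)] For some $\delta\in(0,1]$, all large $L$ and all $N\le L$, the poles $\beta_j-k\alpha$, $0\le k<N$, are $\delta/L$-separated.
\end{itemize}
Here (P3) follows from (P2) and the convergence of the sets \eqref{DL}. If the remaining residues have one sign, or if none remain, then (P1) and Lemma \ref{boole} give $\nu=\Ca(0,\pi|c|)$. We therefore assume that
\[
\mathcal O=\{(i,j):c_ic_j<0\}
\]
is non-empty, and we derive a contradiction.

\subsection{Cancellations.}

\begin{lemma}\label{cancel}
Let $U\ge1$. The following bounds are uniform.
\begin{itemize}
\item[(1)] If $D$ is a translate of $\Lambda$, $I$ is an interval of length at most $2$ and $U'>U$, then
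\[
\sum_{(s,u)\in D,\ s\in I,\ U<|u|\le U'}\frac1u=O(U^{-1/2}).
\]
\item[(2)] If $x\in\T$ and $I$ consists of at most $2L$ consecutive integers, then
\[
\frac1L\sum_{k\in I,\ \|x+k\alpha\|>U/L}\kappa(x+k\alpha)=O(U^{-1/2}).
\]
\end{itemize}
\end{lemma}
\begin{proof}
A translate of a lattice from a fixed compact set has $A+O(1+\sqrt A)$ points in a square of area $A$. Applying $\Phi_\tau$, we get the same estimate for translates of $\Lambda$ and all rectangles with sides parallel to the axes. It also holds for translates of $\Lambda_L$ when the $s$-side is at least $1/L$ and the $u$-side is at most $L$, since then $\tau L\ge1$.

Hence in (1) the numbers of points with $U<u\le\rho$ and with $-\rho\le u<-U$ differ by $O(\sqrt\rho)$. Partial summation bounds the sum by $O(\int_U^\infty\rho^{-3/2}d\rho)$. For (2), use the same argument with $1/u$ replaced by $L^{-1}\kappa(u/L)$ on $|u|\le L/2$. This function is odd, vanishes at $L/2$, and has derivative $O(u^{-2})$.
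\end{proof}

For $(i,j)\in\mathcal O$ and an interval $I\subset[-1,1]$ we can therefore define
\[
G_{ij}(I)=\lim_{U\to\infty}\sum_{(s,u)\in D_{ij},\ s\in I,\ |u|\le U}\frac1u ,
\]
and the convergence is uniform in $I$. These functions are analogues of the limiting function in \cite{Kn}. For $0<t\le1$ put
\[
V(t)=\sum_i|c_i|\int_0^t\Big(\sum_{j:\,(i,j)\in\mathcal O}|c_j|\,G_{ij}([-a,t-a])\Big)^2da .
\]
The next two lemmas give the contradiction.

\begin{lemma}\label{cubic}
The function $V(t)/t^3$ is constant on $(0,1]$.
\end{lemma}

\begin{lemma}\label{kink}
The function $V$ is not continuously differentiable on $(0,1)$.
\end{lemma}

\subsection{The third coefficient of the tail.}

\begin{proof}[Proof of Lemma \ref{cubic}]
Fix $t$, and let $N=\lfloor tL\rfloor$ and $F=A_Nh$. Constants may depend on $t$ but not on $L$. For a pole $p=\beta_j-k\alpha$ of $F$ write $c_p=c_j$.

By (P3), Lemma \ref{local} applies with $\delta'=\delta t/2$. The values $\phi_p(0)$ are uniformly bounded. Indeed, the poles at distance more than $1/L$ from $p$ are controlled by Lemma \ref{cancel}(2), and the other poles by (P3). For the same reason $F$ is uniformly bounded outside the arcs $|x-p|\le\delta'/(2N)$.

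Thus the $\phi_p$ are uniformly bounded on a fixed disc. The function $\zeta=1/F=v/(c_p+v\phi_p(v))$ therefore has, on a fixed neighbourhood of $0$, an inverse
\[
v_p(\zeta)=c_p\zeta+c_p\phi_p(0)\zeta^2+\big(c_p\phi_p(0)^2+c_p^2\phi_p'(0)\big)\zeta^3+O(\zeta^4).
\]
The coefficient of $\zeta^3$ equals $\frac N3\Res_pF^3$. For $y$ larger than a constant, $\{|F|>y\}$ is the union of the arcs with endpoints $p+v_p(\pm1/y)/N$. Summing their lengths gives
\[
\Leb\{|F|>y\}=\frac2y\sum_j|c_j|+\frac{2B_L}{3y^3}+O(y^{-4}),\qquad
B_L=\sum_p\sgn(c_p)\Res_pF^3 .
\]
The numbers $B_L$ are bounded. By (P1), each of their limit points gives the same expansion for $\nu(\R\setminus[-y,y])$, at all large $y$ with $\nu\{\pm y\}=0$. Hence $B_L$ converges to a number which is determined by $\nu$, and so does not depend on $t$.

We now compute $B_L$. Write $F=F_+-F_-$, where $F_\pm=N^{-1}\sum_{\pm c_p>0}|c_p|\kappa(x-p)$. Let $\Res^\pm$ denote the sum of the residues at the poles $p\in\T$ with $\pm c_p>0$. The limits of $F_+$ and $F_-$ at $\pm i\infty$ depend only on the $c_j$. By the residue theorem on a period strip, the same is true of $\Res^+\Psi+\Res^-\Psi$ for any polynomial $\Psi$ in $F_+,F_-$. Write $\doteq$ for equality up to such a constant. Then
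\[
\Res^+F_+^3\doteq0,\qquad\Res^+F_-^3=0,\qquad\Res^+F_+^2F_-\doteq-\Res^-F_+^2F_- .
\]
Expanding $F^3$, we find
\[
B_L\doteq2\Res^+F^3\doteq6\big(\Res^+F_+F_-^2+\Res^-F_+^2F_-\big)=6W_L,
\]
where
\[
W_L=\frac1N\sum_{c_p>0}|c_p|F_-(p)^2+\frac1N\sum_{c_p<0}|c_p|F_+(p)^2 .
\]
So the limit of $W_L$ does not depend on $t$.

At the pole $p=\beta_i-k\alpha$, the quantity squared in $W_L$ is
\[
\frac1N\sum_{j:\,(i,j)\in\mathcal O}|c_j|\sum_{l=-k}^{N-1-k}\kappa(\beta_i-\beta_j+l\alpha).
\]
Put $k=\lfloor aL\rfloor$. The terms with $\|\beta_i-\beta_j+l\alpha\|>U/L$ contribute $O(U^{-1/2})$, by Lemma \ref{cancel}(2). The other terms correspond to boundedly many points of the sets \eqref{DL}. Hence the quantity is bounded, and for all but countably many $a\in(0,t)$ it tends to $t^{-1}\sum_j|c_j|G_{ij}([-a,t-a])$. By dominated convergence, $W_L\to V(t)/t^3$.
\end{proof}

\subsection{Jumps of the derivative.}

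\begin{proof}[Proof of Lemma \ref{kink}]
Let $Z_i$ be the union of the disjoint sets $D_{ij}$ with $(i,j)\in\mathcal O$. Give the point $z=(s,u)\in D_{ij}$ the weight $w(z)=|c_j|/u$. By (P2), distinct points of $Z_i$ have distinct first coordinates, and none of these coordinates is zero.

For $z=(s,u)$ and $z'=(s',u')$, let $d(z,z')$ be the diameter of $\{0,s,s'\}$. The set of $a\in[0,t]$ with $s,s'\in[-a,t-a]$ has length $(t-d(z,z'))_+$. So if each $G_{ij}$ is truncated to $|u|\le U$, then $V(t)$ becomes $\int_0^tE_U$, where
\[
E_U(t)=\sum_i|c_i|\sum_{\substack{z,z'\in Z_i,\ |u|,|u'|\le U\\ d(z,z')\le t}}w(z)w(z').
\]
For fixed $z'$ and $t\le1$, the condition $d(z,z')\le t$ confines $s$ to an interval of length at most $2$. The sum of $|w(z')|$ over $|s'|\le1$, $|u'|\le2U$ is $O(\log2U)$. By Lemma \ref{cancel}(1) and symmetry in $z,z'$,
\[
\sup_{[0,1]}|E_{2U}-E_U|=O(U^{-1/2}\log2U).
\]
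Hence, along $U=2^k$, the right-continuous step functions $E_U$ converge uniformly to a function $E$, and $V(t)=\int_0^tE$.

Suppose that $V$ is $C^1$ on $(0,1)$. Then $E=V'$ is continuous, so the jump of $E_U$ at any fixed $t\in(0,1)$ tends to $0$.

Take $(t,b)\in\Lambda$ with $0<t<1$. By (P2) we have $b\neq0$, and such $t$ are dense in $(0,1)$. We determine the pairs with $d(z,z')=t$. No point of $Z_i$ has $|s|=t$, since translating it by $\pm(t,b)$ would give a point of $Z_i$ with $s=0$. So $s$ and $s'$ have opposite signs and differ by $t$. As first coordinates are distinct, this forces $z-z'=\pm(t,b)$. The limit of the jumps at $t$ is therefore
\[
2\sum_{(i,j)\in\mathcal O}|c_i|c_j^2\sum_{(s,u)\in D_{ij},\ 0<s<t}\frac1{u(u-b)} .
\]
Use $\frac1{u(u-b)}=\frac1b\big(\frac1{u-b}-\frac1u\big)$. Translation by $-(t,b)$ preserves $D_{ij}$, and $D_{ji}=-D_{ij}$. Shifting the cut-off $|u|\le U$ by $b$ costs only $O(1/U)$. Hence the inner sum equals
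\[
\frac1b\big(G_{ij}((-t,0))-G_{ij}((0,t))\big)=-\frac1b\big(G_{ji}((0,t))+G_{ij}((0,t))\big).
\]
We conclude that
\[
\Gamma(t)=\sum_{(i,j)\in\mathcal O}|c_ic_j|\,(|c_i|+|c_j|)\,G_{ij}((0,t))
\]
vanishes on a dense subset of $(0,1)$.

The function $\Gamma$ is a uniform limit of step functions, so it has one-sided limits, and these must all be zero. Its jump at $s\in(0,1)$ is therefore zero:
\begin{equation}\label{jump}
\sum_{(i,j)\in\mathcal O}|c_ic_j|\,(|c_i|+|c_j|)\sum_{u:\,(s,u)\in D_{ij}}\frac1u=0 .
\end{equation}
Fix one of the sets $D_{ij}$ with $(i,j)\in\mathcal O$ and call it $D$. Each of the others either has no first coordinate in common with $D$, or equals $D+(0,e_{ij})$ for some constant $e_{ij}$. Choose $(s,u)\in D$ with $0<s<1$ and with $u>0$ larger than all the $|e_{ij}|$. For this $s$, the sum \eqref{jump} is non-empty and all its terms are positive. This is a contradiction.
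\end{proof}

Lemmas \ref{cubic} and \ref{kink} show that $\mathcal O$ is empty. The proof of Proposition \ref{ident} is complete.

\section{Existence of the limiting distribution.}\label{finalsec}

\begin{proof}[Proof of Theorem \ref{main}]
Since $A_Ng\to\int g$ in $L^1$, we may assume that $f=h$. Clearly (b) implies (a), and (a) implies (b) by Proposition \ref{ident}.

Assume (b). By Proposition \ref{tail}, every limit point $\mu$ satisfies $|\mu|\le|c|=|\mu(\T^2)|$. So $\mu$ is definite, which is (c).

Assume (c). Any sequence $N\to\infty$ has a subsequence along which, for suitable $n=n(N)$, one of \eqref{regA} and \eqref{regB} applies. To see this, start from $q_n\le N<q_{n+1}$, pass to a subsequence along which $N/q_n$ and $N/q_{n+1}$ converge in $[0,\infty]$, and replace $n$ by $n-1$ if the first limit is finite. Passing to a further subsequence, we may assume that $\mu_n\to\mu$. Since $\mu$ is definite, both $A_Nh_\mu$ and $R_\mu$ have law $\Ca(0,\pi|c|)$, by Lemma \ref{boole}. This proves (b).
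\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $0<\delta<1$ and let $N$ be large. If the poles $\beta_j-k\alpha$, $0\le k<N$, are not $\delta/N$-separated, then $\|\beta_i-\beta_j+k\alpha\|<\delta/N$ for some $i,j$ and some $0<|k|<N$. The set of such $\alpha$ has measure at most $4r^2\delta$. By Fatou's lemma, for almost every $\alpha$ there is therefore a $\delta$ for which separation holds for infinitely many $N$. By Lemma \ref{local}, a limit $\nu$ of $A_Nh$ would then satisfy
\[
\liminf_{y\to\infty}y\,\nu(\R\setminus(-y,y))\ge2\sum_j|c_j|>2|c|.
\]
This is incompatible with Proposition \ref{ident}.

(ii) The measure $c_1\delta_{\omega_1}+c_2\delta_{\omega_2}$ is definite if and only if $\omega_1=\omega_2$. For the last assertion, note that $2\pi/\sin2\pi x=\kappa(x)-\kappa(x-\frac12)$, and that $q_n$ and $q_{n+1}$ are never both even.
\end{proof}

\begin{rem}\rm
For $\alpha$ of bounded type, the condition in Corollary \ref{cor}(ii) means that the two poles lie on one orbit, by a theorem of Larcher \cite{La}. With three poles, condition (c) can hold although all the poles lie on different orbits. Let $\alpha=(\sqrt5-1)/2$, take residues $1,1,-1$, and put
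\[
\beta_1=\sum_{k\ge1\text{ odd}}\lambda_{k^2},\qquad\beta_2=\sum_{k\ge2\text{ even}}\lambda_{k^2},\qquad\beta_3=0.
\]
Since $q_n\lambda_l-q_l\lambda_n\in\Z$, we have $\|q_n\lambda_l\|=O(\alpha^{|n-l|})$. So for large $n$ at least one of the two positive atoms of $\mu_n$ is close to the negative atom. Every limit point is thus a unit point mass, and $A_Nh$ converges in distribution to $\Ca(0,\pi)$. However, $q_n|\lambda_n|\to1/\sqrt5$, so $\|q_n(\beta_i-\beta_j)\|\not\to0$ for each $i\neq j$. Hence no two poles lie on the same orbit.
\end{rem}

\appendix
\section{}

\subsection{Proof of Theorem \ref{higher}.}
Let $\kappa_m(x)=\sum_{l\in\Z}(x+l)^{-m}$. Write $f=h+g$, where now $h=\sum c_j\kappa_m(x-\beta_j)$ and $g$ has poles of order less than $m$.

Take any $M$ points $b_l\in\T$. Outside their $\eta/M$-neighbourhood, which has measure at most $2\eta$, the integral of $\sum_l\|x-b_l\|^{-a}$ is $O_\eta(M^a)$ for $a>1$, and $O_\eta(M\log2M)$ for $a=1$. This has three consequences, in which the bounds hold in measure.
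\begin{itemize}
\item[(1)] $S_Ng=o(N^m)$.
\item[(2)] A shift by a negligible $k\alpha+\epsilon$ changes $S_N\kappa_m$ by $O(|k|^m+|\epsilon|N^{m+1})=o(N^m)$. So poles may be merged as before.
\item[(3)] If $N/q_n\to\infty$ and $N/q_{n+1}\to0$, then $S_N\kappa_m=O(Nq_n^{m-1})=o(N^m)$. Indeed, the poles lie within $o(1/q_n)$ of the points of $q_n^{-1}\Z$, with at most $2N/q_n$ near each point.
\end{itemize}
By (1) and (3), the theorem holds for $\alpha$ of unbounded type.

For bounded type, choose $\Lambda$ and $L$ and merge the poles as in \S\ref{latsec}, so that (P2) and (P3) hold. If no pole remains, the limit is $\delta_0$. Suppose that some remain. Fix $t\in(0,1]$, and let $N=\lfloor tL\rfloor$ and $F=N^{-m}S_Nh$. Near a pole $p$,
\[
F(p+v/N)=c_pv^{-m}+\phi_p(v),\qquad\phi_p(v)=\sum_{p'}c_{p'}\big(N(p-p')+v\big)^{-m},
\]
where $p'$ runs over the other poles in $\R$. By (P3), the $\phi_p$ are uniformly bounded on a fixed disc, and $F$ is uniformly bounded outside the corresponding arcs.

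For small $\zeta>0$, the set $\{|F|>\zeta^{-m}\}$ consists of one arc around each pole. In the coordinate $v$, its endpoints $v_-<0<v_+$ satisfy
\[
|v_\pm|=|c_p|^{1/m}\zeta\,\big(1-\sgn(c_p)(\pm1)^m\phi_p(v_\pm)\zeta^m\big)^{-1/m}.
\]
Let $e=0$ if $m$ is even and $e=1$ if $m$ is odd. Expanding, and using $2m\ge m+2$, we get
\[
|v_+|+|v_-|=2|c_p|^{1/m}\zeta+\frac2m\sgn(c_p)|c_p|^{(1+e)/m}\phi_p^{(e)}(0)\,\zeta^{m+1+e}+O(\zeta^{m+3}).
\]
As in Lemma \ref{cubic}, convergence in distribution forces
\[
\frac1N\sum_p\sgn(c_p)|c_p|^{(1+e)/m}\phi_p^{(e)}(0)
\]
to tend to a number independent of $t$. Group the pairs of poles according to the points of the sets \eqref{DL}. A point with first coordinate $s$ arises from $(N-L|s|)_+$ pairs. So this number equals $(-m)^et^{-m-e-1}V_m(t)$, where
\[
V_m(t)=\sum_{i,j}\sgn(c_i)|c_i|^{(1+e)/m}c_j\sum_{(s,u)\in D_{ij}\setminus\{0\}}\frac{(t-|s|)_+}{u^{m+e}} .
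\]
All the sums converge absolutely, uniformly in $L$. Thus $V_m$ is a monomial on $(0,1]$.

Now take $(t,b)\in\Lambda$ with $0<t<1$. By (P2), the only points of the sets $D_{ij}$ with $|s|=t$ are $\pm(t,b)\in D_{ii}$. Since $m+e$ is even, the right and left derivatives of $V_m$ at $t$ differ by
\[
2b^{-m-e}\sum_i|c_i|^{1+(1+e)/m}>0 .
\]
This is impossible for a monomial, and the theorem follows. \qed

\subsection{Higher dimensions.}\label{skew}
Let $T(y,x)=(Sy,x+a(y))$ be an ergodic skew product on $Y\times\T$, where $S$ preserves a probability measure on $Y$. Any ergodic toral translation is an example. Let
\[
f(y,x)=\sum_{j=1}^rc_j(y)\,\kappa(x-\beta_j(y))+g(y,x),
\]
with $c_j\ge0$ and $g$ integrable, and $\beta_j$ measurable. For fixed $y$, Lemma \ref{boole} shows that the $N$th Birkhoff average of $f-g$ has law $\Ca\big(0,\pi N^{-1}\sum_{n<N}\sum_jc_j(S^ny)\big)$. By the ergodic theorem, the Birkhoff averages of $f$ converge in distribution to $\Ca\big(\int g,\pi\sum_j\int c_j\big)$.

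For instance, $\sin2\pi y/(\sin2\pi x+3\cos2\pi y)$ has two poles in $y$, each with residue $-1/(6\pi)$. Its averages over any ergodic translation of $\T^2$ therefore converge in distribution to $\Ca(0,1/3)$. The example proposed in \cite[Question 5]{DF} has numerator $\sin2\pi x$ instead. Its residues change sign, and we leave that case open.

\end{document}
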